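# The Ising ferromagnet on periodic graphs has no effective exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic Ising model is exactly solved on every planar doubly periodic graph: its free energy is an explicit integral, and its critical temperature is determined by an explicit algebraic equation. We show that this solution has no algorithmic extension to non-planar graphs.

It is undecidable whether two doubly periodic graphs have the same critical temperature. For every fixed positive temperature, it is also undecidable whether they have the same free energy. Both results hold for the standard model, with equal couplings and no external field, and already for connected doubly periodic subsets of the cubic lattice.

## 1 Introduction

The Ising model places a spin $\pm1$ on every vertex of a graph and favours configurations in which adjacent spins agree. On a periodic graph it has two basic invariants: the *free energy*, and the *critical temperature* below which the spins order. To solve the model means to determine these invariants exactly.

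*The planar case.* Onsager [17] solved the model on the square lattice, and the determinant method of Kac and Ward [13] gives the free energy of every planar doubly periodic graph. The critical inverse temperature $\beta_c$ was determined by Li [15] for periodic couplings on $\mathbb Z^2$, and by Cimasoni and Duminil-Copin [6] for all planar doubly periodic graphs. With unit couplings, $\tanh\beta_c$ is an algebraic number that can be computed from the unit cell.

*Beyond planarity.* Whether there is a general exact solution for non-planar graphs is a classical question. The known obstructions concern the cost of computations on finite graphs, or the ground states of models with specially designed couplings and fields. They leave open a formula for the infinite-volume ferromagnet. They also do not suggest how to encode a computation in this model, whose only ground states are the two constant configurations.

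### Our contributions

We show that no general exact solution exists in any form that allows values to be compared.

- From a set of Wang tiles we construct two doubly periodic graphs that differ by crossing one pair of edges in each unit cell. If the tiles cannot fill a rectangle with a prescribed boundary, the graphs have the same free energy and critical temperature. Otherwise their critical temperatures differ, and their free energies differ at every positive temperature (Theorem 7).
- We deduce that equality of critical temperatures and equality of free energies are undecidable, even for connected doubly periodic subsets of $\mathbb Z^3$ (Theorem 10). For subsets of $\mathbb Z^2$, equality of critical temperatures is decidable by [6].

### Applications

The following consequences are proved in Corollary 11.

- No algorithm, whatever its running time, expresses critical temperatures in a notation in which equality can be verified. In particular, no algorithm produces a nonzero integer polynomial with root $\tanh\beta_c$ together with an interval isolating that root.
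- Every sound, effectively axiomatised theory fails to prove some true equality between two critical temperatures.

These statements concern methods that apply to all periodic graphs. They do not decide whether one particular graph, such as $\mathbb Z^3$, is solvable, and they do not obstruct numerical approximation.

### Related work

*Complexity of finite models.* Barahona [3] proved NP-hardness for spin glasses on finite two-layer grids, and Istrail [11] extended such results to non-planar lattices in general. For finite ferromagnets, Jerrum and Sinclair [12] showed that the partition function is #P-hard to compute but can be approximated efficiently by a randomised algorithm. These results concern decidable problems about finite graphs.

*Undecidability in lattice models.* The closest earlier work is by Gu, Weedbrook, Perales and Nielsen [10]. They encode cellular automata in ground states of periodic Ising models with designed couplings and external fields, and obtain undecidable observables at zero temperature. They anticipate extensions to positive temperature, and raise the possibility that unsolved Ising models have no solution at all. For quantum Hamiltonians, the spectral gap is undecidable [7] and phase diagrams are uncomputable [4]. In our result the interaction is fixed, and only the graph is part of the input.

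*Techniques.* We use sum and difference variables familiar from correlation inequalities [9], and the parity gadget of Cai, Fürer and Immerman [5]. Finite graphs with equal Ising partition functions were studied in [2]. Michaliszyn and Otop [16] proved that expected values of weighted automata are uncomputable by comparing two averages whose difference is a positive sum over finite witnesses; our reduction has this form as well. We separate critical points by comparing two partial derivatives, as Aizenman and Grimmett do in [1].

## 2 Preliminaries

A *lattice* is a connected, locally finite simple graph on which $\mathbb Z^2$ acts freely by automorphisms with finitely many orbits. It is given to an algorithm by a unit cell. A *slab lattice* is a connected induced subgraph of $\mathbb Z^3$ that has bounded third coordinate and is invariant under the translations by $(L,0,0)$ and $(0,L,0)$ for some $L\ge1$.

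### 2.1 The Ising model

A *ferromagnet* is a finite graph with couplings $J_e\ge0$, in which some spins may be fixed to $+1$. For a set $A$ of vertices, and in particular for an edge, put $\sigma_A=\prod_{v\in A}\sigma_v$. We write

$$Z[f]=\sum_\sigma f(\sigma)\,e^{\sum_eJ_e\sigma_e},\qquad \langle f\rangle=\frac{Z[f]}{Z[1]},\qquad \langle f;g\rangle=\langle fg\rangle-\langle f\rangle\langle g\rangle .$$

*Griffiths' inequalities* [14] state that $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A;\sigma_B\rangle\ge0$. Hence $\langle\sigma_v\rangle$ is nondecreasing in every coupling. We need the following quantitative form.

**Lemma 1.** *Let $f$ be a nonnegative linear combination of spins of a ferromagnet. Let $\langle\cdot\rangle'$ be the expectation after one coupling $J_e$ is lowered by $K\in(0,J_e]$. Then $\langle f\rangle-\langle f\rangle'\ge\tanh K\cdot\langle f;\sigma_e\rangle$.*

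*Proof.* Put $x=\tanh K$ and $y=1+x\langle\sigma_e\rangle'\ge1$. For every $g$ we have $\langle g\rangle=\langle g(1+x\sigma_e)\rangle'/y$. This gives

$$\langle f\rangle-\langle f\rangle'=\frac xy\,\langle f;\sigma_e\rangle',\qquad \langle f;\sigma_e\rangle=\frac{1-x^2}{y^2}\,\langle f;\sigma_e\rangle'.$$

The claim follows since $\langle f;\sigma_e\rangle'\ge0$. ∎

On a lattice $G$ we set all couplings equal to $\beta>0$ and fix all spins outside a large box to $+1$. As the box grows, $\langle\sigma_v\rangle$ converges to the *spontaneous magnetisation* at $v$. The logarithm of $Z[1]$, divided by the number of vertices in the box, converges to the *pressure* $\psi_G(\beta)$. The free energy is $-\psi_G(\beta)/\beta$.

The *critical inverse temperature* $\beta_c(G)$ is the infimum of those $\beta$ at which the spontaneous magnetisation is positive. It does not depend on $v$. The standard high-temperature and Peierls arguments give $0<\beta_c(G)<\infty$. We refer to [8] for background.

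### 2.2 Tilings

A *tile* is a unit square with coloured sides, and one of the colours is called *white*. The *cells* are the unit squares of the plane, indexed by $\mathbb Z^2$.

A *patch* is an assignment of tiles to finitely many cells in which every non-white side of a tile meets another tile with the same colour on that side. The *components* of a patch are formed by joining tiles across non-white sides. A *block* is a nonempty patch that fills a rectangle and whose white sides are exactly those on the boundary of the rectangle.

A finite tile set is *rigid* if every component of every patch is a block. A *corner tile* is one whose south and west sides are white. Every block contains exactly one corner tile, in its south-west cell.

**Lemma 2.** *There is no algorithm that decides, given a rigid tile set, whether it admits a block.*

*Proof.* It is undecidable whether a finite tile set can fill some rectangle, with matching colours, so that all boundary sides have a prescribed colour $0$ [18, Lemma 3.2]. (The bars used there can be cut into unit tiles with fresh colours.) Given such a tile set, regard white as a new colour.

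For every old tile $\tau$ and every set $\partial$ of sides of $\tau$ coloured $0$, create a new tile as follows. The sides in $\partial$ become white. Every other vertical side records its old colour and which horizontal sides lie in $\partial$. Every other horizontal side records its old colour and which vertical sides lie in $\partial$. Blocks of the new tile set correspond to the required tilings by the old one.

To prove rigidity, take a patch and call a maximal horizontal run of tiles joined across non-white sides a *row*. The white vertical sides of a row are exactly its two ends. Its north sides are either all white or all non-white. In the second case the cells above it are occupied, and their tiles have the same pattern of white vertical sides. So they form a row of the same extent. The same holds towards the south. Since the patch is finite, each component is a block. ∎

### 2.3 Computational questions

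> *The critical temperature question:* Given lattices $G$ and $H$, decide whether $\beta_c(G)=\beta_c(H)$.
>
> *The free energy question at a fixed $\beta>0$:* Given lattices $G$ and $H$, decide whether $\psi_G(\beta)=\psi_H(\beta)$.

## 3 Basic properties of paired spins

**Key ideas.** We group spins into pairs and describe each pair by its sum and its difference. Summing over the signs of the differences imposes parity constraints. The sum and the difference of one pair are never both nonzero, and this imposes exclusion constraints. Both kinds of constraint hold exactly at every temperature, and together they express the matching rules of tiles.

A *pair* $p$ consists of two vertices $p^+$ and $p^-$. Put

$$u_p=\tfrac12(\sigma_{p^+}+\sigma_{p^-}),\qquad t_p=\tfrac12(\sigma_{p^+}-\sigma_{p^-}).$$

Then $u_p,t_p\in\{0,\pm1\}$ and

$$u_pt_p=0,\qquad u_p^2+t_p^2=1. \tag{1}$$

In particular, $u_p$ determines $t_p$ up to sign. A *rung* is the edge $p^+p^-$. Its Boltzmann factor $\rho_p=e^{\beta(2u_p^2-1)}$ depends only on $u_p$.

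We connect pairs by four kinds of *elements*, each with a monomial $\mu$.

| Element | Edges | $\mu$ |
|---|---|---|
| *link* between $p,q$ | $p^+q^+$, $p^-q^-$ | $t_pt_q$ |
| *crossed link* between $p,q$ | $p^+q^-$, $p^-q^+$ | $-t_pt_q$ |
| *sensor* at $p$ reading $a$ | $p^+a^+$, $p^+a^-$ | $t_pu_a$ |
| *hub* on $p_1,\dots,p_4$ | $v_\varepsilon p_i^{\varepsilon_i}$ for all $\varepsilon$ and $i$ | $t_{p_1}t_{p_2}t_{p_3}t_{p_4}$ |

A hub has eight vertices $v_\varepsilon$ of its own, one for each $\varepsilon\in\{+,-\}^4$ with an odd number of minus signs. Its Boltzmann factor is understood to be summed over these eight spins. The *legs* of an element are the pairs $p$ for which $t_p$ occurs in its monomial. Thus a sensor has only one leg.

**Lemma 3.** *The Boltzmann factor of every element has the form $A(u)(1+\kappa\mu)$, where $A(u)>0$ depends only on the $u$-values of the pairs involved, and $\kappa\in(0,1)$. Both depend continuously on $\beta$, and they are the same for a link and a crossed link.*

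*Proof.* The factors of a link and a crossed link are $e^{2\beta u_pu_q}e^{2\beta\mu}$, and that of a sensor is $e^{2\beta u_pu_a}e^{2\beta\mu}$. As $\mu\in\{0,\pm1\}$, we have

$$e^{2\beta\mu}=\cosh(2\beta\mu)\,(1+\mu\tanh2\beta).$$

By (1), $\cosh(2\beta\mu)$ is a function of the $u$-values.

The factor of a hub is

$$F=\prod_\varepsilon2\cosh\Big(\beta\sum_{i=1}^4(u_{p_i}+\varepsilon_it_{p_i})\Big).$$

Changing the signs of two of the $t_{p_i}$ permutes the terms of this product. If some $t_{p_i}$ is zero, $F$ is therefore invariant under all sign changes. In that case it is a function of the $u$-values, and $\mu=0$.

Otherwise all $u_{p_i}$ vanish. If $\mu=1$, all eight sums are $\pm2$, and $F$ equals $F_+=2^8\cosh^82\beta$. If $\mu=-1$, two sums are $\pm4$ and six are $0$, and $F$ equals $F_-=2^8\cosh^24\beta$. Since $\cosh^42\beta-\cosh4\beta=\sinh^42\beta$, we have $F_+>F_-$. We take $A(0)=(F_++F_-)/2$ and $\kappa=(F_+-F_-)/(F_++F_-)$. ∎

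By Lemma 3, the product of the factors of a family of elements equals

$$A(u)\sum_X\prod_{\alpha\in X}\kappa_\alpha\mu_\alpha, \tag{2}$$

where $A(u)>0$ and $X$ ranges over all subfamilies. Call $X$ *even at $p$* if $p$ is a leg of an even number of elements of $X$. If $X$ is not even at $p$, its term is odd in $t_p$ and vanishes when we sum over the spins of $p$.

## 4 Encoding tiles in a ferromagnet

Fix a rigid tile set $\mathcal T$. We assume that it has at least two tiles and at least one corner tile, since the remaining instances are trivial.

Number the non-white colours $1,\dots,h$. Encode the colour $j$ by the set $\{2j-1,2j\}$, and white by the empty set. Let

$$I=\{\text{north, east, south, west}\}\times\{1,\dots,2h\}.$$

The codes of the four sides of a tile $\tau$ form a set $C(\tau)\subseteq I$ of even size.

On each side of the square grid we place $2h$ pairs, called *terminals*, each with a rung. A cell thus has terminals $q_i$ for $i\in I$, which it shares with its neighbours. Inside each cell we place a copy of one gadget, built from the following two parts.

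**Fans.** For even $k\ge4$, a *fan with $k$ ports* is a chain of $k/2-1$ hubs on disjoint sets of pairs. Consecutive hubs are joined by one link, and no pair is used by two of these links. The remaining $k$ pairs are the ports. Each port will be a leg of exactly one further element, called a *lead* of the fan.

Every pair of a fan is a leg of exactly two elements. So a family that is even at all these pairs contains either all hubs, links and leads of the fan, or none of them. In the first case we call the fan *active*.

**Buses.** A *bus* is a sequence of pairs, one for each tile, with consecutive pairs joined by links. The last pair is a leg of one more link, the *output*. The fan of a tile $\tau$ *feeds* the bus if one of its leads is a link to the pair of the bus that belongs to $\tau$.

Consider a family that is even at all pairs of a bus. It contains a given link of the bus, or the output, exactly when it contains an odd number of leads attached before that link.

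**The gadget.** The gadget has a fan $F_\tau$ for each tile $\tau$, and one more fan, the *guard*. Each fan has as many ports as it has leads in the following list.

1. For each $i\in I$ there is a pair $g_i$, a *gate*, joined by a link to the terminal $q_i$. The guard has two leads that are links to $g_i$.
2. For each $i\in I$ there is a bus whose output goes to $g_i$. It is fed by the fans $F_\tau$ with $i\in C(\tau)$.
3. There are two buses that are fed by every $F_\tau$. Their outputs are leads of the guard.
4. There are two buses that are fed by the fans of the corner tiles. They share their output, which is a link between their last pairs. We call this link the *switch*.
5. For each ordered pair of distinct tiles $(\tau,\tau')$ there is a pair $a_{\tau\tau'}$. The fan $F_\tau$ has two leads that are links to $a_{\tau\tau'}$, and $F_{\tau'}$ has two leads that are sensors reading $a_{\tau\tau'}$.

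Every fan has an even number of leads, and at least four, as required.

Let $G$ be the resulting infinite graph. Let $G^\times$ be obtained from $G$ by replacing every switch with a crossed link.

A hub is a connected graph, and every pair of a cell is joined to its guard through hubs and links. Hence $G$ and $G^\times$ are lattices. A vertex of a pair in a fan has four edges in its hub and at most two others, and all other vertices have degree at most four. So both lattices have maximum degree at most six.

For a cell $c$, let $W_c$ be the Boltzmann factor of its gadget, summed over all spins except those of the terminals. The rungs are not included in $W_c$. Put $s_c(\tau)=-1$ if $\tau$ is a corner tile and the switch of $c$ is crossed, and $s_c(\tau)=1$ otherwise.

**Lemma 4.** *We have*

$$W_c=E_c+\sum_{\tau\in\mathcal T}s_c(\tau)\,V_{c,\tau},\qquad V_{c,\tau}=w_\tau\prod_{i\notin C(\tau)}\cosh(2\beta t_{q_i})\prod_{i\in C(\tau)}\sinh(2\beta t_{q_i}).$$

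*Here $E_c$ depends only on $\beta$ and the $u$-values of the terminals, and $w_\tau$ is a positive continuous function of $\beta$. Neither depends on whether the switch is crossed.*

*Proof.* Set aside the links between gates and terminals, and expand the remaining factors as in (2). Call a pair *internal* if it is neither a gate nor a terminal, and sum over the internal pairs. Only families $X$ that are even at all internal pairs contribute.

Such a family is determined by the set $\mathcal A$ of tiles whose fans are active. Indeed, $\mathcal A$ determines the links and outputs of all buses, and by item 3 the guard is active exactly when $|\mathcal A|$ is odd. Conversely, these rules give an even family for every $\mathcal A$, because the two buses of item 3 are fed by the same fans, and so are those of item 4. There are three cases.

- If $\mathcal A=\emptyset$, then $X=\emptyset$. Its contribution is a function of the $u$-values of the gates.
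- If $\mathcal A$ contains distinct tiles $\tau$ and $\tau'$, the product of the monomials contains $t_a^2u_a^2$ for $a=a_{\tau\tau'}$. It vanishes by (1).
- If $\mathcal A=\{\tau\}$, the guard is active, and $X$ contains the switch exactly when $\tau$ is a corner tile. The product of the monomials is
$$s_c(\tau)\,\nu_\tau\prod_{i\in I}t_{g_i}^2\prod_{i\in C(\tau)}t_{g_i}.$$

In the last case, $\nu_\tau$ is the product of $t_p^2$ over the internal legs $p$ of $X$, and of $u_a^2$ over the pairs $a=a_{\tau'\tau}$. The pairs $a_{\tau'\tau}$ are not legs of $X$. Hence $\nu_\tau$ is nonnegative and not identically zero.

The displayed product vanishes unless $u_{g_i}=0$ for all $i$. We may therefore set these values to zero in $A(u)$. After summation over the internal pairs, the contribution of $\mathcal A=\{\tau\}$ is a positive constant times

$$s_c(\tau)\prod_{i\in I}t_{g_i}^2\prod_{i\in C(\tau)}t_{g_i}.$$

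Finally, multiply by $\prod_ie^{2\beta(u_{g_i}u_{q_i}+t_{g_i}t_{q_i})}$ and sum over the gates. The contribution of $\mathcal A=\emptyset$ becomes even in every $t_{q_i}$, so it is a function $E_c$ of the $u_{q_i}$. In the contribution of $\tau$, the gate $g_i$ yields $2\sinh(2\beta t_{q_i})$ if $i\in C(\tau)$, and $2\cosh(2\beta t_{q_i})$ otherwise. ∎

## 5 The exact value problems

**Proof plan.** We first show that crossing one switch changes the partition function by a sum over blocks (Lemma 5). We then identify the term of a block with a ferromagnet from which a rectangle has been removed (Lemma 6). Griffiths' inequalities give the sign of the change in magnetisation, and Lemma 1 compares its size with the effect of changing $\beta$.

Let $\Lambda$ be a finite square of cells. Consider the ferromagnet formed by the gadgets and terminals of these cells, with the spins of the terminals on the boundary of $\Lambda$ fixed to $+1$. These terminals separate the inside of $\Lambda$ from the outside, so this is the usual plus boundary condition.

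For $S\subseteq\Lambda$, let $Z_S$ refer to this ferromagnet with the switches crossed exactly in the cells of $S$. Throughout this section, $f$ is a function of the $u$-values of the terminals. Then

$$Z_S[f]=\sum f\prod_q\rho_q\prod_{c\in\Lambda}W_c, \tag{3}$$

where the sum is over the free terminal spins and $q$ ranges over all terminals.

### 5.1 The effect of one switch

For a block $R$ inside $\Lambda$, we write $c\in R$ if $R$ assigns a tile $R(c)$ to the cell $c$, and $|R|$ for the number of its cells. Define

$$Z_{S,R}[f]=\sum f\prod_q\rho_q\prod_{c\in R}V_{c,R(c)}\prod_{c\in\Lambda\setminus R}W_c .$$

This quantity does not depend on the switches in the cells of $R$.

**Lemma 5.** *The following hold.*

1. *If $\mathcal T$ admits no block, then $Z_S[f]$ does not depend on $S$.*
2. *For every $S\subseteq\Lambda$ and $c\in\Lambda$,*
$$Z_{S\setminus\{c\}}[f]-Z_{S\cup\{c\}}[f]=2\sum_RZ_{S,R}[f],$$
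*where $R$ ranges over the blocks inside $\Lambda$ with south-west cell $c$.*

*Proof.* Expand every factor of (3) by Lemma 4. The terms are indexed by partial assignments $P$ of tiles to cells, where an empty cell $c$ contributes $E_c$. Regard empty cells, and cells outside $\Lambda$, as white on all sides.

If $P$ is not a patch, some side receives different codes from its two cells. Then some terminal $q$ on that side occurs in exactly one factor $\sinh(2\beta t_q)$, and all other factors are even in $t_q$. If $q$ is free, the term sums to zero. If $q$ is fixed, the term vanishes because $t_q=0$. So only patches contribute.

If there is no block, rigidity leaves only the empty patch. Its term does not depend on $S$, which proves the first statement.

Crossing the switch of $c$ reverses the sign of the terms in which $c$ carries a corner tile, and changes no other term. Group these terms by the component $R$ of $c$. By rigidity, $R$ is a block with south-west cell $c$. It contains no other corner tile, so its other cells contribute no sign.

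The boundary of $R$ is white, so the patches with component $R$ are exactly the patches that extend $R$. By the parity argument above, these are also the terms that survive in the expansion of $Z_{S,R}[f]$. This proves the second statement. ∎

### 5.2 Blocks as holes

By the *edges of a cell* we mean the edges of its gadget together with the rungs of its terminals. Let $k$ be their number. Put

$$K=\tfrac12\log\cosh2\beta,$$

and note that $0<K<\beta$. Fix a terminal $o$ inside $\Lambda$, and write

$$M_S=\frac{Z_S[u_o]}{Z_S[1]},\qquad M_{S,R}=\frac{Z_{S,R}[u_o]}{Z_{S,R}[1]}.$$

**Lemma 6.** *Let $R$ be a block inside $\Lambda$.*

1. *We have $Z_{S,R}[1]\ge\eta_R\,Z_S[1]$, where $\eta_R$ is a positive continuous function of $\beta$ that does not depend on $\Lambda$, on $S$, or on the position of $R$.*
2. *For every edge $e$ of a cell of $R$, we have $M_S-M_{S,R}\ge\tanh K\cdot\langle u_o;\sigma_e\rangle_S\ge0$.*

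*Proof.* Consider a terminal $q$ between two cells of $R$. Apart from $f$, it enters $Z_{S,R}[f]$ only through the factor $\rho_q\cosh^2(2\beta t_q)$ or $\rho_q\sinh^2(2\beta t_q)$. This factor is nonnegative, even in $u_q$, and not identically zero.

A terminal $q$ on the boundary of $R$ lies on a white side. From the cells of $R$ it receives only the factor

$$\cosh(2\beta t_q)=e^{2Kt_q^2}=e^{K}e^{-K\sigma_{q^+}\sigma_{q^-}}.$$

This lowers the coupling of its rung from $\beta$ to $\beta-K>0$.

Let $H$ be the ferromagnet obtained from that of $Z_S$ by lowering the rungs on the boundary of $R$ to $\beta-K$, and all other edges of cells of $R$ to $0$. For $f=1$ and $f=u_o$, the preceding observations give

$$Z_{S,R}[f]=\gamma_R\,Z_H[f].$$

(If $f=u_o$ and $o$ lies between two cells of $R$, both sides are zero.) The constant $\gamma_R>0$ is continuous in $\beta$ and otherwise depends only on $R$ up to translation.

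At most $k|R|$ couplings were changed, each by at most $\beta$. Hence $Z_H[1]\ge e^{-\beta k|R|}Z_S[1]$, which proves the first statement.

Moreover, $M_{S,R}$ is the expectation of $u_o$ in $H$. In passing to $H$, no coupling is raised, and that of $e$ is lowered by at least $K$. The second statement follows from Lemma 1 and Griffiths' inequalities. ∎

### 5.3 Comparing the two lattices

**Theorem 7.** *The following hold.*

1. *If $\mathcal T$ admits no block, then $\beta_c(G^\times)=\beta_c(G)$, and $\psi_{G^\times}(\beta)=\psi_G(\beta)$ for all $\beta>0$.*
2. *If $\mathcal T$ admits a block, then $\beta_c(G^\times)<\beta_c(G)$, and $\psi_{G^\times}(\beta)<\psi_G(\beta)$ for all $\beta>0$.*

*Proof.* The lattices $G$ and $G^\times$ correspond to $S=\emptyset$ and $S=\Lambda$, and they have the same vertices. In the first case, Lemma 5 gives $Z_\emptyset[1]=Z_\Lambda[1]$ and $M_\emptyset=M_\Lambda$ for all $\Lambda$ and $\beta$. Letting $\Lambda$ grow proves the first statement.

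In the second case, fix a block $R_0$ and put $\eta=\eta_{R_0}$. Let $R_c$ be the translate of $R_0$ with south-west cell $c$, and let $\Lambda'$ be the set of cells $c$ for which $R_c$ lies inside $\Lambda$. For large $\Lambda$, the blocks $R_c$ with $c\in\Lambda'$ cover $\Lambda$. Also $|\Lambda'|/|\Lambda|\to1$ as $\Lambda$ grows.

*The pressure.* By Lemmas 5 and 6, crossing a switch never increases the partition function. For $c\in\Lambda'$ they give

$$Z_{S\setminus\{c\}}[1]\ge(1+2\eta)\,Z_{S\cup\{c\}}[1].$$

Crossing the switches one at a time, we obtain $Z_\emptyset[1]\ge(1+2\eta)^{|\Lambda'|}Z_\Lambda[1]$. Hence $\psi_G(\beta)>\psi_{G^\times}(\beta)$.

*The magnetisation.* Fix $S$ and $c$. Put $S_0=S\setminus\{c\}$, $S_1=S\cup\{c\}$ and $\Delta_c(S)=M_{S_1}-M_{S_0}$. Applying Lemma 5 to $f=1$ and $f=u_o$ and rearranging, we get

$$\Delta_c(S)=2\sum_R\frac{Z_{S,R}[1]}{Z_{S_1}[1]}\,(M_{S_0}-M_{S,R})=2\sum_R\frac{Z_{S,R}[1]}{Z_{S_0}[1]}\,(M_{S_1}-M_{S,R}).$$

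The sums are over the blocks inside $\Lambda$ with south-west cell $c$. Since $Z_{S,R}$ does not depend on the switch of $c$, Lemma 6 applies with either $S_0$ or $S_1$. All terms are therefore nonnegative, and $\Delta_c(S)\ge0$.

The set $S$ equals $S_0$ or $S_1$. Take the expression that contains $M_S$ and keep only the term of $R_c$. This gives

$$\Delta_c(S)\ge2\eta\,(M_S-M_{S,R_c})\qquad\text{for }c\in\Lambda'. \tag{4}$$

Every edge is an edge of a cell of some $R_c$ with $c\in\Lambda'$, and each $R_c$ accounts for at most $k|R_0|$ edges. By Lemma 6 and (4),

$$\frac{\partial M_S}{\partial\beta}=\sum_e\langle u_o;\sigma_e\rangle_S\le\frac{k|R_0|}{\tanh K}\sum_{c\in\Lambda'}(M_S-M_{S,R_c})\le\frac{k|R_0|}{2\eta\tanh K}\sum_{c\in\Lambda}\Delta_c(S). \tag{5}$$

*The critical point.* Let $\beta_0=\beta_c(G)$. By continuity, the last coefficient in (5) is at most some constant $B$ for all $\beta\in[\beta_0/2,2\beta_0]$. This constant does not depend on $\Lambda$ or $S$.

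Let $S$ contain each cell independently with probability $\lambda$, and let $m_\Lambda(\beta,\lambda)$ be the expectation of $M_S$. Differentiating this finite sum shows that $\partial_\lambda m_\Lambda$ is the expectation of $\sum_c\Delta_c(S)$. Therefore

$$\partial_\lambda m_\Lambda\ge0,\qquad \partial_\beta m_\Lambda\le B\,\partial_\lambda m_\Lambda$$

on $[\beta_0/2,2\beta_0]\times[0,1]$.

Take $\delta=\min\{\beta_0/2,\,1/(2B)\}$. The function $x\mapsto m_\Lambda(\beta_0+\delta-x,\,Bx)$ is nondecreasing on $[0,2\delta]$. Hence

$$m_\Lambda(\beta_0+\delta,0)\le m_\Lambda(\beta_0-\delta,2B\delta)\le m_\Lambda(\beta_0-\delta,1).$$

As $\Lambda$ grows, the left side tends to the spontaneous magnetisation of $G$ at $\beta_0+\delta$, averaged over $o^+$ and $o^-$. This limit is positive. The right side tends to the corresponding quantity for $G^\times$ at $\beta_0-\delta$. Thus $\beta_c(G^\times)\le\beta_0-\delta$. ∎

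**Remark 8.** Theorem 7 also holds for connected $\mathbb Z^d$-periodic graphs, for every $d\ge3$. Use cubes as cells, and put one terminal on each additional face. Its gates receive the two leads of the guard and no bus. These faces behave as white sides of every tile, so blocks are two-dimensional rectangles and the proof is unchanged.

## 6 Subsets of the cubic lattice

For a lattice $H$, let $H^{(\ell)}$ be obtained by replacing each edge with a path of $\ell$ edges.

**Lemma 9.** *For $H\in\{G,G^\times\}$ one can compute a number $\ell_0$ and, for every even $\ell\ge\ell_0$, a slab lattice isomorphic to $H^{(\ell)}$.*

*Proof.* Assign each terminal to the cell south or west of it. Then every edge joins vertices in the same cell or in adjacent cells. We use two kinds of pieces. Both end in upward vertical rays, called *posts*, which stand over points of $(4\mathbb Z)^2$.

- A vertex is represented by a *star* with centre $z\in(4\mathbb Z)^2\times\{0\}$ and six arms. One arm is a post starting at $z$. Four arms are horizontal segments of length $4$, each followed by a post. The last arm runs through $z+(0,0,-2)$ and $z+(4,0,-2)$ to $z+(4,4,-2)$, and is followed by a post.
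- An edge is represented by a *loop*. It consists of two posts at distance $4$, which start at a common height $-b\le0$ and are joined there by a straight segment. Initially $b=0$.

Both pieces are induced subtrees of $\mathbb Z^3$.

Let $L$ be a large multiple of $4$, and give the cell $c$ the square $Lc+[0,L-4]^2$. Place the pieces periodically, with their horizontal projections at mutual distance at least $4$. Each star lies over the square of its cell. The loop of an edge within a cell lies over the square of that cell. The loop of an edge between two cells has one post over each of the two squares.

As degrees are at most six, we can reserve a separate arm for every end of an edge. Delete the unused arms. Each edge now requires two connections, each between a post of a star and a post of its loop over the same square.

Give the connections of a square distinct heights from $\{2,4,6,\dots\}$. For each connection, cut its two posts at its height. Join their tops by a shortest horizontal path over the square, among those that stay at horizontal distance at least $2$ from all other posts. Such a path exists: the points of the square with a coordinate congruent to $2$ modulo $4$ form a connected set, which each post reaches in two steps.

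A shortest path has no chords, and different heights differ by at least $2$. So no unwanted adjacency arises. Making the same choices in all squares, we obtain an induced periodic subdivision of $H$.

Every edge has become a path of even length, since all centres have even coordinate sum. Let $\ell_0$ be the largest of these lengths. Increasing the depth $b$ of a loop by one lengthens its path by two and creates no new adjacency. We can therefore make all lengths equal to $\ell$. ∎

**Theorem 10.** *The following problems are undecidable, even for slab lattices:*

1. *the critical temperature question;*
2. *the free energy question, at any fixed $\beta>0$;*
3. *the question whether two lattices have the same free energy at all temperatures.*

*In each case, the set of instances with a positive answer is not recursively enumerable.*

*Proof.* Given a rigid tile set, construct $G$ and $G^\times$, and apply Lemma 9 to both with the same $\ell$. Summing over the interior spins of a path with ends $v$ and $v'$ gives

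$$2^{\ell-1}\cosh^\ell\beta\,\big(1+\sigma_v\sigma_{v'}\tanh^\ell\beta\big)=\zeta\,e^{\beta'\sigma_v\sigma_{v'}},$$

where $\tanh\beta'=\tanh^\ell\beta$, and $\zeta>0$ depends only on $\beta$ and $\ell$. So the model on $H^{(\ell)}$ at $\beta$ induces the model on $H$ at $\beta'$.

The map $\beta\mapsto\beta'$ is an increasing bijection of $(0,\infty)$. Moreover, $G$ and $G^\times$ have the same numbers of vertices and of edges per cell. Hence both conclusions of Theorem 7 carry over to the two slab lattices.

Each of the three equalities therefore holds exactly when the tile set admits no block. Existence of a block can be verified by exhaustive search. If the equalities could be enumerated, the existence of a block would be decidable, contrary to Lemma 2. ∎

A *notation* is a set of finite strings, each of which denotes a number or a function. Call it *effective* if some algorithm, given two of its strings, halts exactly when they denote the same object. For example, one may denote $\beta$ by a nonzero integer polynomial with root $\tanh\beta$ and a rational interval isolating that root. This notation is effective, and by [6] it suffices for the critical points of planar lattices.

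**Corollary 11.** *The following hold.*

1. *There is no algorithm that, given a slab lattice $H$, expresses $\beta_c(H)$ in an effective notation. The same is true of the function $\psi_H$, and of its value at any fixed $\beta>0$.*
2. *Consider a recursively axiomatised theory that can express the statements $\beta_c(H)=\beta_c(H')$ for slab lattices $H,H'$ and proves no false one. Then some true statement of this form is unprovable in it.*

*Proof.* An algorithm as in the first statement, or a theory proving all the true equalities, would allow us to enumerate the positive instances of one of the problems in Theorem 10. ∎
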